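\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Rigidity of Mori chambers for Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

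\begin{abstract}
The Mori chamber decomposition is rigid in smooth families of Fano
manifolds of dimension at most seven, and in every dimension if the small
modifications of the fibers are not too singular.
\end{abstract}

\maketitle

This note concerns a question of de Fernex and Hacon,
\cite[Remark 6.2]{dFH}: does the whole Mori chamber decomposition of a
Fano variety survive a deformation? For smooth families we answer it
positively up to dimension seven and, in higher dimensions, under a
condition on the singularities of the birational models. We do not settle
the general case.

All varieties are algebraic and defined over $\C$. Chow groups $A_*$ and
equivariant Chow groups $A^G_*$, see \cite{Fulton}, \cite{EG}, have
rational coefficients. We write lci for locally a complete intersection.

Let $X$ be a Fano manifold. Its Cox ring is finitely generated,
\cite{BCHM}, and the spectrum $Y$ of this ring has Gorenstein canonical
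singularities, \cite{Brown}, \cite{GOST}. The torus $G=\Hom(\Pic X,\C^*)$
acts on $Y$. The movable cone of $X$ is divided into finitely many
{\sl Mori chambers}, which are the nef cones of the small $\Q$-factorial
modifications $X'$ of $X$. We have $X'=Y'/G$, where $Y'\subset Y$ is the
semistable locus of any rational class interior to the chamber, and $G$
acts properly on $Y'$. The semistable locus $E$ of an ample class is a
$G$-torsor over $X$, and its complement has codimension at least $2$. For
these facts see \cite{HK}.

By $N(X')\subset X'$ we denote the image of the set of points at which
$Y'$ is not lci. Over the smooth locus of $X'$ the map $Y'\ra X'$ is a
torsor, so $N(X')$ is a closed subset of the singular locus.

In a smooth family $\pi:X\ra S$ of Fano manifolds over a connected base
the spaces $N^1(X_s)=H^2(X_s,\R)$ form a local system, and we use it to
compare the fibers.

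\begin{theorem}\label{Chambers}
Let $\pi:X\ra S$ be a smooth family of Fano manifolds of dimension $n$.
If $n\leq 7$ then the Mori chamber decomposition of $X_s$ is locally
constant on $S$. For arbitrary $n$ it is constant near every point $s_0$
at which one of the following conditions holds.
\begin{enumerate}
\item[(a)] There are $r\geq (n-7)/2$ ample base point free divisors
$H_1,\dots,H_r$ on $X_{s_0}$ such that $-K_{X_{s_0}}-\sum H_i$ is nef.
For example, $n\leq 9$ and $-K_{X_{s_0}}$ is base point free.
\item[(b)] The singular locus of every small $\Q$-factorial modification
of $X_{s_0}$ has dimension $<n/2$.
\item[(c)] The spectrum of the Cox ring of $X_{s_0}$ is lci outside a
closed subset of codimension $>n/2$.
\end{enumerate}
\end{theorem}

The rigidity of one chamber, the nef cone, is a theorem of Wi\'sniewski,
\cite{Duke}, \cite{Rigidity}. De Fernex and Hacon proved that the Cox
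rings form a flat family and that the movable cone is constant. They
obtained the rigidity of all chambers for $n\leq 4$ and for toric fibers,
allowing also some singularities, \cite[Theorems 6.8, 6.9, 7.1]{dFH}.
Constancy over a dense open subset of the base is proved, in greater
generality, in \cite{CLZ}. Totaro showed that already the nef cone can
jump if the special fiber is a Fano fivefold with one node, or a smooth
fourfold with $-K$ only nef and big, \cite{Totaro}.

The chambers of $X_{s_0}$ subdivide those of the nearby fibers, as we
recall below. The problem is therefore to show that two chambers do not
merge, and Theorem \ref{Chambers} is a consequence of the following
criterion, which holds in every dimension.

\begin{theorem}\label{TwoModels}
Let $\pi:X\ra S$ be a smooth family of Fano manifolds of dimension $n$,
and let $X'$, $X''$ be the modifications of $X_{s_0}$ given by two
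different Mori chambers. If $\dim N(X')<n/2$ and $\dim N(X'')<n/2$ then,
for all $s$ near $s_0$, the two chambers lie in different chambers of
$X_s$.
\end{theorem}

Cases (b) and (c) of Theorem \ref{Chambers} follow at once, and $n\leq 7$
is case (a) with $r=0$. To prove (a) we show that $N(X')$ has codimension
at least $r+4$. In this argument $X$ stands for the fiber. Let $Y'$ be the
semistable locus of a class $D$ interior to a chamber. We may assume that
$B=Y'\setminus E$ is not empty. Choose general sections $\sigma_j$ of
$H_j$, and let $X_i\subset X$ and $Y_i\subset Y'$ be the zero schemes of
$\sigma_1,\dots,\sigma_i$. Then $X_i$ is smooth, $Y_i$ contains $B$, and
$Y_i$ is smooth outside $B$. We claim, for $0\leq i\leq r$, that $Y_i$ is
normal and Gorenstein, that $B$ has codimension at least $2$ in it, and
that every divisor over $Y_i$ with center in $B$ has log discrepancy at
least $r-i+2$.

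Assume the first two assertions, which hold for $i=0$, and let $w$ be the
valuation of such a divisor. It has a center on $X_i$. Trivialize $E$ near
this center, denote by $h^L$ the character of $G$ given by $L\in\Pic X$,
and define a linear form $\beta$ by $\beta\cdot L=w(h^L)$. A section
$\sigma$ of $L$ has $w(\sigma)\geq\beta\cdot L$, with equality if it does
not vanish along the center. Sections of ample classes vanish on $B$,
hence $\beta$ is positive on ample classes. Some section of a multiple of
$D$ has $w(\sigma)=0$, hence $\beta\cdot D\leq 0$. Since $D$ is interior
to the movable cone, $\beta$ is negative on one of the finitely many
generators of this cone. As $w\geq 0$ on the Cox ring, the center lies in
the stable base locus of that generator. By the generality of the
$\sigma_j$, it has codimension at least $2$ in $X_i$.

Take local coordinates $u_j$ on $X_i$ with $u_1,u_2$ vanishing on the
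center. Up to a unit, the canonical sheaf of $Y_i$ is generated by
$$h^{-K_X-H_1-\dots-H_i}\,u_1u_2\ \theta\wedge\frac{du_1}{u_1}\wedge
\frac{du_2}{u_2}\wedge du_3\wedge\dots\wedge du_{n-i},$$
where $\theta$ is an invariant volume form on $G$. The wedge product has
at most a simple pole along the divisor, so the log discrepancy is at
least $r-i+2$. In particular $Y_i$ is terminal, hence smooth in
codimension $2$. If $i<r$ then $B$ has no component of codimension $2$,
since blowing it up would give log discrepancy $2$. Therefore the Cartier
divisor $Y_{i+1}$ is smooth in codimension $1$, and the claim follows by
induction.

Terminal Gorenstein threefolds have hypersurface singularities by a
theorem of Reid, \cite[Corollary 5.38]{KM}. Taking general hyperplane
sections, we see that $Y_r$ is lci outside codimension $4$. Thus $Y'$ is
lci outside codimension $r+4$. This derives Theorem \ref{Chambers} from
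Theorem \ref{TwoModels}.

\medskip

Now we return to the family. After an \'etale base change $S$ is affine
and all the groups $\Pic X_s$ are identified with a lattice $M$ of line
bundles on $X$. From here on
$$Y=\Spec\bigoplus_{L\in M}H^0(X,L),\qquad G=\Hom(M,\C^*),\qquad
\kappa=-K_{X_s}\in M,$$
and $E\subset Y$ is the torsor over $X$. By \cite{BCHM} and \cite{dFH} the
morphism $Y\ra S$ is flat and of finite type, and $Y_s$ is the spectrum of
the Cox ring of $X_s$. The chambers of $X_s$ depend only on which sets of
homogeneous generators occur as the set of nonzero coordinates of a point
of $Y_s$. So they vary constructibly, and it is enough to treat the
following case: $S$ is a smooth affine curve, $t$ is an \'etale function
on $S$ vanishing only at $0=s_0$, and the decomposition is constant over
$S\setminus 0$.

A rational movable class is interior to a chamber of $X_s$ exactly when
the stabilizers on its semistable locus in $Y_s$ are finite. This is an
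open condition on $s$, because the quotient of the semistable locus is
projective over $S$. Hence each chamber of $X_0$ lies in a chamber of
$X_s$.

We deduce Theorem \ref{TwoModels} from a statement about cycles. It says
that, on the lci locus, all cycles of the special fiber come from $X_0$
through correspondences which deform. We write $t^!$ for intersection with
the divisor $t=0$.

\begin{theorem}\label{Cycles}
Let $U\subset Y$ be an invariant open subset which is lci and has finite
stabilizers. Then $A^G_*(U_0)$ is spanned by the classes
$\pr_{2*}(\alpha\cdot t^!\,\Xi)$, where $\alpha\in A^*(X_0)$ and
$\Xi\in A^G_*(X\times_SU)$.
\end{theorem}

Suppose that the two chambers in Theorem \ref{TwoModels} merge. Let
$Y',Y''\subset Y$ be the semistable loci of classes $D',D''$ interior to
them. They coincide over $S\setminus 0$. Their quotients $\mathcal X'$,
$\mathcal X''$ are projective over $S$, have special fibers $X'$, $X''$,
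and are isomorphic outside
$$B'=(Y'\setminus Y'')/G\subset X'\qquad\text{and}\qquad
B''=(Y''\setminus Y')/G\subset X''.$$
The class $D'$ is ample on $X'$ and not nef on $X''$. So its two
pull-backs to the normalized graph of
$\mathcal X'\dashrightarrow\mathcal X''$ differ by a nonzero divisor, and
the support of this divisor is finite over $B'\times B''$. Thus
$\dim B'+\dim B''\geq n$, as in \cite[Lemma 5-1-17]{KMM}. By symmetry we
may assume that $B'$ has a component $F$ of dimension $a\geq n/2$.

Let $U$ be the lci locus of $Y'\cup Y''$. For $P$ equal to $X_0$ or to a
point we define $\mu:A^G_*(P\times U_0)\ra A_*(P)$ as follows. Extend a
class to $P\times(Y'_0\cup Y''_0)$ and descend it to $P\times X'$ and to
$P\times X''$. Multiply both classes by $(D')^a$, push them forward to
$P$, and subtract the second from the first. The extension does not
matter, since $N(X')$ and $N(X'')$ have dimension less than $a$.

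The same operations, applied to an extension of $\Xi$ to
$X\times_S(Y'\cup Y'')$, give a class $\eta\in A_*(X)$ with
$\mu(t^!\,\Xi)=t^!\eta$. The class $\eta$ vanishes over $S\setminus 0$, so
it comes from $X_0$, and $t^!\eta=0$. Hence
$$\mu\big(\pr_{2*}(\alpha\cdot t^!\,\Xi)\big)
=\deg\big(\alpha\cdot\mu(t^!\,\Xi)\big)=0,$$
and $\mu$ vanishes on $A^G_*(U_0)$ by Theorem \ref{Cycles}. But the
preimage of $F$ is closed in $Y'\cup Y''$ and disjoint from $Y''$. The
value of $\mu$ on it is a positive multiple of $(D')^a\cdot F>0$. This
contradiction proves Theorem \ref{TwoModels}.

\medskip

It remains to prove Theorem \ref{Cycles}. An arc $\gamma(\tau)$ of $Y$
which generically lies in $E$ can be written as $\tau^\beta\delta$, where
$\delta$ is an arc of $E$ and $\beta\in\Hom(M,\Z)$ is a cocharacter of
$G$. The arcs with given $\beta$ form a bundle over $X$, and they should
have codimension $\kappa\cdot\beta$. Since $\kappa$ is ample, only
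finitely many of these strata matter in any given codimension. This
picture goes back to Givental's description of quantum cohomology,
\cite{Givental}, and for toric varieties to \cite{AK}. To use it we need
cycles on arcs of a singular variety. We construct them by Weierstrass
division, which we borrow from Drinfeld, \cite{Drinfeld}. The codimension
estimates follow \cite{ELM} and \cite{EM}.

Fix homogeneous generators $x_1,\dots,x_l$ of the $\C$-algebra $\cO(Y)$,
one of which is $t$.

\begin{lemma}\label{Ambient}
There is an affine $G$-variety $W\supset Y$, with homogeneous coordinates
$x_1,\dots,x_l$, $z_1,\dots,z_b$, such that:
\begin{enumerate}
\item[(i)] $Y$ has codimension $b$ and its ideal is $(z_1,\dots,z_b)$;
\item[(ii)] $W$ is smooth at all lci points of $Y$;
\item[(iii)] $\cO(W)=\cO(V)[f_1/c,\dots,f_e/c]$ for a representation $V$
of $G$ and homogeneous polynomials $c,f_1,\dots,f_e$ on $V$.
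\end{enumerate}
Moreover, the $z_j$ form a regular sequence along $Y$.
\end{lemma}

\begin{proof}
The last assertion follows from (i). Indeed, the surjection from a
polynomial ring in $b$ variables over the domain $\cO(Y)$ to the graded
ring of the ideal $(z)$ is bijective at the generic point of $Y$, so it is
bijective.

Start with $W=Y$. Suppose that $W$ satisfies (i), let $V$ be the affine
space with the same coordinates, and let $I$ be the ideal of $W$ in $V$.
Let $p$ be an lci point of $Y$, and hence of $W$. Choose homogeneous
$f_1,\dots,f_e\in I$, where $e=\codim W$, which generate $I$ at $p$.
Choose a homogeneous $c$ with $c(p)\ne 0$ and $cI\subset(f_1,\dots,f_e)$.
Let $W^+=\Spec\cO(V)[f_1/c,\dots,f_e/c]$. The ideal generated by the new
coordinates $f_i/c$ contains $I$. Inverting $c$, we see that the quotient
by this ideal is exactly $\cO(W)$. So $W^+$ satisfies (i) and (iii). It is
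smooth at the smooth points of $W$, and also at $p$, where it agrees with
$V$. Noetherian induction gives (ii).
\end{proof}

By inversion of adjunction, $Y$ has an invariant open neighborhood
$W^\circ\subset W$ with Gorenstein canonical singularities. The canonical
sheaf of $Y$ has a generator of degree $\kappa$. So we may assume that the
canonical sheaf of $W^\circ$ has a generator $\Omega$ of degree
$\kappa_W=\kappa+\sum\deg z_j$. Write the pull-back of the volume form of
$V$ as $J\Omega$. The function $J$ is homogeneous, and it is invertible
where $c\neq0$. Let $W^{\rm sm}$ be the smooth locus of $W^\circ$.

An arc of $W$ with $\ord c=k<\infty$ is the same as an arc of $V$ with
$\ord c=k$ and all $\ord f_i\geq k$. Such arcs form a locally closed
subset $\cL_k$ of the arc space $V_\infty$, defined at a finite jet level.
Let $P$ be any variety. By a {\sl cylinder} we mean an irreducible closed
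subset $C$ of some $P\times\cL_k$ which is defined at a finite level and
whose arcs start on $Y$. Its function field $\C(C)$ is the union of the
function fields of its truncations. We put
$$d(C)=\codim(C,P\times V_\infty)-\ord_CJ-\dim P.$$

A birational morphism of smooth varieties raises the codimension of an
irreducible cylinder by the order of the Jacobian along it,
\cite[Lemma 3.4]{DL}, \cite{ELM}. Applying this to a log resolution of
$W^\circ$ gives
\begin{equation}\label{lc}
d(C)+\dim P\ \geq\ \ord_C\Gamma
\end{equation}
for any effective $\Q$-Cartier divisor $\Gamma$ such that
$(W^\circ,\Gamma)$ is log canonical where the arcs of $C$ start. Now let
$P$ be a point, and suppose that generically $C=\tau^\beta C_1$, where the
arcs of $C_1$ start on $Y\cap W^{\rm sm}$. The same rule and the
homogeneity of $J$ give
\begin{equation}\label{shift}
d(C)=\codim(C_1,W^{\rm sm}_\infty)+\beta\cdot\kappa_W .
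\end{equation}

To pass from $\cL_j$ to $\cL_k$, $k\geq j$, we let further zeros of
$c(\gamma)$ run into $\tau=0$. Let $\cD_k$ be the scheme whose points over
a ring $R$ are the following pairs $(q,\gamma)$. The polynomial
$q\in R[\tau]$ is monic of degree $k$, and $\gamma\in V(\widehat R)$,
where $\widehat R$ is the $\tau q$-adic completion of $R[\tau]$. We
require that
$$c(\gamma)\in q\,\widehat R^{\,*}\qquad\text{and}\qquad
f_i(\gamma)\in q\,\widehat R.$$
Thus $\gamma\in W(\widehat R)$. The conditions involve only $\gamma$
modulo $\tau q^2$. Taking $\gamma$ modulo $\tau^\ell q^2$ therefore
presents $\cD_k$ as a tower of affine bundles over a scheme of finite
type. We always work at a sufficiently high level $\ell$, and nothing
depends on its choice. The locus $q=\tau^k$ in $\cD_k$ is $\cL_k$. The
Taylor coefficients at $\tau=0$ of functions on $W$ are regular functions
on $\cD_k$.

Define $\Theta_k$ by the same conditions, but with $q(0)\neq 0$ and with
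$\gamma$ taken modulo $q^2$. Let $\Theta_k^\circ$ be its open subset where
$\gamma$ sends all roots of $q$ to $W^{\rm sm}$. By the Chinese remainder
theorem, multiplication of polynomials gives a map
\begin{equation}\label{factor}
\cD_j\times\Theta_{k-j}\dashrightarrow\cD_k ,
\end{equation}
which is defined and \'etale where the two polynomials are coprime. It
identifies $\cL_j\times\Theta_{k-j}$ with the locus where $q$ has order
exactly $j$ at $0$. For a cylinder $C\subset P\times\cL_j$, let
$C^{[k]}$ be the reduced closure of $C\times\Theta^\circ_{k-j}$ in
$P\times\cD_k$.

Recall the complex of Milnor $K$-groups of the points of a scheme,
\cite{Rost}. We need only $K_2\ra K_1\ra K_0$, where the differentials are
the tame symbol and the divisor of a function. For cylinders $C$ and
$C'\subset P\times\cL_k$ we define
$$\partial^C_{C'}:K_i(\C(C))\ra K_{i-1}(\C(C'))$$
by pulling back to the components of $C^{[k]}$ which contain $C'$ as a
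divisor, and adding the residues along $C'$. A polynomial in Taylor
coefficients and functions on $P$ which vanishes on $C$ also vanishes on
every such $C'$.

\begin{lemma}\label{Complex}
The maps $\partial^C_{C'}$ have the following properties.
\begin{enumerate}
\item[(i)] Suppose that, for one $\beta$, the general arcs of both
$\tau^{-\beta}C$ and $\tau^{-\beta}C'$ are arcs of $W^{\rm sm}$. Then
$\partial^C_{C'}$ is the ordinary residue, computed on the product of $P$
and a jet scheme of $W^{\rm sm}$.
\item[(ii)] If $\partial^C_{C'}\neq 0$ then $d(C')=d(C)+1$. Any given
element has only finitely many nonzero residues.
\item[(iii)] The sum $\partial$ of these maps satisfies
$\partial\partial=0$. It commutes with proper push-forward and smooth
pull-back in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the locally closed subscheme of $\cD_k$ on which
$\delta=\tau^{-\beta}\gamma$ belongs to $W^{\rm sm}(\widehat R)$. Map it
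to the scheme of those jets $\delta$ of $W^{\rm sm}$, of a fixed high
order, for which $\tau^\beta\delta$ has no pole. This map is smooth.
Indeed, over a square zero extension of $R$ the point $\delta$ lifts with
any prescribed jet at $0$, because $W^{\rm sm}$ is smooth, and then $q$
lifts uniquely by Weierstrass preparation. Near the general point of $C'$,
the varieties $C^{[k]}$ and $C'$ are the preimages of the closures of
$\tau^{-\beta}C$ and $\tau^{-\beta}C'$. Residues commute with smooth
pull-back, which proves (i).

(ii) The same lifting argument shows that $\Theta_i^\circ$ is smooth. Its
tangent space at $(q,\gamma)$ is $\gamma^*T_W/q^2\gamma^*T_V$, formed over
the $q$-adic completion. Its dimension is therefore $2i\dim V$ minus the
number of zeros of $J(\gamma)$ at the roots of $q$, counted with
multiplicity. So at level $\ell$ a component of $C^{[k]}$ has dimension
$$(\ell+2k)\dim V-d(C)-\nu,$$
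where $\nu$ counts the zeros of $J(\gamma)$ at all roots of $q$, including
$0$, for a general point $(q,\gamma)$ of the component.

Let such points tend to a general point of $C'$, and represent $\gamma$ by
polynomials. On a small fixed disc the zeros of $c(\gamma)$ are the roots
of $q$. So we get holomorphic maps from this disc to $W^\circ$, and they
converge uniformly. By Hurwitz's theorem $\nu=\ord_{C'}J$. Since $C'$ has
dimension $(\ell+2k)\dim V-d(C')-\ord_{C'}J$, we get $d(C')=d(C)+1$. Now
\eqref{lc}, applied to a small multiple of $\dv c$, bounds $k$. For each
$k$ the finiteness is clear.

(iii) Let $\xi\in K_i(\C(C))$ and let $\xi^{[k]}$ be its pull-back to
$C^{[k]}$. We claim that
\begin{equation}\label{chain}
\partial(\xi^{[k]})=\sum_{C'}(\partial^C_{C'}\xi)^{[k]}
\end{equation}
on $P\times\cD_k$, where the sum is over $C'$ with $\ord_{C'}c\leq k$.
Take a divisor of $C^{[k]}$ along which $\xi^{[k]}$ has a nonzero residue,
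and let $j$ be the order at $0$ of its general polynomial $q$. In the
\'etale chart \eqref{factor} the variety $C^{[k]}$ becomes
$C^{[j]}\times\overline{\Theta^\circ_{k-j}}$, and $\xi^{[k]}$ is pulled
back from the first factor. So our divisor is the product of a divisor
$C'$ of $C^{[j]}$ and a component of the second factor, and the residue is
pulled back from $C'$. By the choice of $j$ we have
$C'\subset P\times\cL_j$, so $C'$ is a cylinder. This proves
\eqref{chain}.

For a cylinder $C''\subset P\times\cL_k$ we have $C''^{[k]}=C''$. Also,
the operation $\xi\mapsto\xi^{[k]}$ commutes with push-forward and
pull-back in $P$. So by \eqref{chain} each identity in (iii) follows, in
its component at $C''$, from the same identity on $P\times\cD_k$.
\end{proof}

We can now form Chow groups. Fix a large integer $m$, to be specified
later. For a variety $P$ over $S$, let $\cT(P)$ be the set of pairs
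$(p,\gamma)$, where $\gamma$ is an arc of $W$ with
$$\ord z_j(\gamma)\geq m\ \text{ for all }j,\qquad
t(\gamma)\equiv t(p)\bmod\tau^m,$$
and $p$ and $\gamma(0)$ lie over the same point of $S$. We write $\cT(0)$
when $P$ is the point $0\in S$. Let $\cT_\beta(P)\subset\cT(P)$ be given
by $\ord x_i\geq\beta\cdot\deg x_i$ for all $i$. We use only classes
$\beta$ with $\beta\cdot\deg z_j<m$ for all $j$. Then
$\delta=\tau^{-\beta}\gamma$ is an arc of $W$ starting on $Y$.

The torus $\T=G\times\C^*$ acts on all these spaces, the second factor by
rescaling $\tau$. Let $\Lambda$ be the symmetric algebra of its characters
over $\Q$. For an invariant closed subset $\mathcal Z\subset\cT(P)$, let
$A(\mathcal Z)$ be the $\Lambda$-module generated by the invariant
cylinders $C\subset\mathcal Z$, with the relations
$\partial\varphi=\wt(\varphi)\,C$ for eigenfunctions $\varphi\in\C(C)^*$.
By Lemma \ref{Complex}(ii) it is graded by $d$, characters having degree
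$1$. For a scheme of finite type the same presentation gives the
equivariant Chow group, \cite[Theorem 2.1]{Brion}.

By Lemma \ref{Complex}(iii) these groups have proper push-forward and
smooth pull-back in $P$. They also admit intersection with divisors. If
$g$ is a Taylor coefficient of some $x_i$, or the function $t(p)$, put
$$g^!C=\partial(g|_C)\ \text{ if } g|_C\neq 0,\qquad
g^!C=\wt(g)\,C\ \text{ if } g|_C=0.$$
This is a class in $A(\mathcal Z\cap\{g=0\})$. For a line bundle $L$ on
$P$, define $c_1(L)\,C$ as the divisor of a rational section of $L$ pulled
back from the image of $C$ in $P$.

These operators respect the relations and commute with each other. The
proof is the tame symbol proof of \cite[Theorem 2.4]{Fulton}, see
\cite{Kresch}, \cite{Rost}, and it needs only $\partial\partial=0$. For
instance, expand $\partial\partial\{g,\varphi\}=0$. A cylinder $C'$ on
which $g\neq0$ contributes $\ord_{C'}(\varphi)\,g^!C'$. A cylinder $C'$ on
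which $g=0$ contributes the divisor of an eigenfunction of weight
$\ord_{C'}(\varphi)\wt(g)-\ord_{C'}(g)\wt(\varphi)$. Here $\ord_{C'}$
stands for $\partial^C_{C'}$. Together these give
$g^!\partial\varphi=\wt(\varphi)\,g^!C$ in $A(\mathcal Z\cap\{g=0\})$.
Replacing $\varphi$ by a second function or section gives commutativity.
The operators also commute with push-forward and pull-back, since
$\partial$ does.

Let $U_1\subset Y\cap W^{\rm sm}$ be invariant and open in $Y$, and
suppose that $\beta\cdot\deg x_i\geq0$ for all $i$. The part of
$\cT_\beta(P)$ where $\delta(0)\in U_1$ is defined by conditions on a
finite jet of $\delta$ in $W^{\rm sm}$. So it has an ordinary equivariant
Chow group, computed at any high level. By Lemma \ref{Complex}(i) there is
a surjective restriction map
\begin{equation}\label{restrict}
A(\cT_\beta(P))\ra A^\T_*\big(\cT_\beta(P)\cap\{\delta(0)\in U_1\}\big).
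\end{equation}
It commutes with all the above operations. Its kernel is generated by the
cylinders on which $\delta(0)\notin U_1$.

\medskip

We now choose the constants. Let $\cC$ be the cone of curves of $X_0$.
Since $\kappa$ is ample, there are finitely many integral $\beta\in\cC$
with $\kappa\cdot\beta\leq\dim Y_0$. The effective cone is strictly
convex, so we can choose an integral $\beta_0$ with
$(\beta_0+\beta)\cdot\deg x_i\geq0$ for all these $\beta$ and all $i$. Let
$\cB$ be the finite set of the sums $\beta_0+\beta$, and put
$$d_0=(b+1)m+\kappa\cdot\beta_0+\dim Y_0 .$$

We claim that, for $m$ large, every cylinder $C\subset\cT(0)$ with
$d(C)\leq d_0$ has a {\sl type} $\beta$. By this we mean that its general
arc is $\tau^\beta\delta$, where $\delta$ is an arc of $W$ starting on
$E_0$.

Take a homogeneous polynomial $\sigma$ in the $x_i$, nonzero on $Y_0$,
whose degree is a positive multiple of $\kappa$. It vanishes on
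$Y_0\setminus E_0$. For small $\epsilon>0$ the pair
$(Y_0,\epsilon\dv\sigma)$ is log canonical. By repeated inversion of
adjunction, \cite{Kawakita}, the pair
$(W^\circ,\sum\dv z_j+\dv t+\epsilon\dv\sigma)$ is log canonical along
$Y_0$. Now \eqref{lc} gives
$$\ord_C\sigma\leq k_0:=(\kappa\cdot\beta_0+\dim Y_0)/\epsilon,$$
and this bound does not depend on $m$.

The arcs of $\cT(0)$ satisfy the equations of $Y_0$ modulo $\tau^m$. By
Greenberg's theorem, \cite{Greenberg}, for any $m'$ and all large $m$ each
of them is congruent modulo $\tau^{m'}$ to an arc $\gamma'$ of $Y_0$. If
$m'>k_0$ and we start from a general arc of $C$, then
$\ord\sigma(\gamma')\leq k_0$, so $\gamma'$ generically lies in $E_0$. As
$X_0$ is proper, $\gamma'=\tau^\beta\delta'$ for an arc $\delta'$ of
$E_0$. Every ample class has a multiple with a section not vanishing at
$\delta'(0)$, hence $\beta\in\cC$. Moreover $\kappa\cdot\beta\leq k_0$, so
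$\beta$ lies in a finite set which is independent of $m$. The claim
follows if $m'$ exceeds the values of all these $\beta$ on the degrees of
the coordinates. We fix $m\geq m'$ accordingly, and so large that
$\beta\cdot\deg z_j<m$ for $\beta\in\cB$ as well.

Let $\cE_\beta$ be the set of arcs $\delta$ of $W$ starting on $E_0$, with
$\ord z_j\geq m-\beta\cdot\deg z_j$ and $\ord t\geq m$. Because $\pi$ is
smooth, the map $(z,t):W\ra\C^{b+1}$ is smooth along $E$. So $\cE_\beta$
is a tower of affine bundles over $E_0$, and $A^\T_*(\cE_\beta)$ is
generated over $\Lambda$ by classes pulled back from $X_0$. By
\eqref{shift} a cylinder of type $\beta$ has
$$d(C)=(b+1)m+\kappa\cdot\beta+\codim(\tau^{-\beta}C,\cE_\beta).$$
Suppose that it lies in $\cT_{\beta'}(0)$ with $\beta'\in\cB$, and that
$d(C)\leq d_0$. Comparing the orders of monomials of ample degree gives
$\beta-\beta'\in\cC$. The formula for $d(C)$ then shows that
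$\beta\in\cB$.

For $\beta\in\cB$, let $\Delta_\beta\subset\cT_\beta(X)$ be the cylinder
whose general points are the pairs $(p,\tau^\beta\delta)$ with
$\delta(0)\in E$ lying over $p\in X$. The restriction of
$t^!\Delta_\beta\in A(\cT_\beta(X_0))$ to $X_0\times\cE_\beta$ is the
graph of $\cE_\beta\ra X_0$.

By Riemann--Roch and the splitting principle, $A^*(X_0)$ is spanned by
classes $\alpha=\rho_*(c_1(L_1)\cdots c_1(L_i))$, where $\rho:P\ra X_0$ is
smooth and projective. Given such data, pull $t^!\Delta_\beta$ back to
$P$, multiply it by the $c_1(L_j)$, and push it forward to the point $0$.
We obtain a class $\Delta_\beta(\alpha)\in A(\cT_\beta(0))$ whose
restriction to $\cE_\beta$ is the pull-back of $\alpha$. Let
$\cH\subset A(\cT(0))$ be the $\Lambda$-submodule generated by all these
classes.

We show, by descending induction on $\kappa\cdot\beta$, that $\cH$
contains every invariant cylinder $C\subset\cT(0)$ of type $\beta\in\cB$
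with $d(C)\leq d_0$. Subtract from $C$ a homogeneous $\Lambda$-combination
of classes $\Delta_\beta(\alpha)$ with the same restriction to
$\cE_\beta$. By \eqref{restrict}, with $U_1=E$, the difference is a
$\Lambda$-combination of cylinders $C'\subset\cT_\beta(0)$ which are not
of type $\beta$ and have $d(C')\leq d(C)$. Their types $\beta'$ lie in
$\cB$ and satisfy $0\neq\beta'-\beta\in\cC$. Hence
$\kappa\cdot\beta'>\kappa\cdot\beta$, and the induction applies.

Finally we pass from arcs back to $U$. Split $\T=G\times\C^*$ so that the
second factor rescales $\tau$ in $\delta=\tau^{-\beta_0}\gamma$, and let
$\hbar$ be its basic character. The subset $\cT_{\beta_0}(P)$ is cut out
in $\cT(P)$ by the finitely many coefficients $g_1,\dots,g_u$ of negative
powers of $\tau$ in the series $x_i(\delta)$. Each $\wt(g_i)$ involves
$\hbar$ with a nonzero coefficient. Define
$$\Psi:A(\cT(P))\ra A^G_*(P\times_SU)$$
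in three steps. First apply $g_1^!\cdots g_u^!$, and restrict by
\eqref{restrict} to $\delta(0)\in U$. This is allowed by Lemma
\ref{Ambient}(ii). Next push forward to the space of all pairs
$(p,\delta)$, where $\delta$ is an arc of $W$ with
$(p,\delta(0))\in P\times_SU$. This space is a tower of affine bundles
over $P\times_SU$, so its Chow group is $A^G_*(P\times_SU)[\hbar]$. Last,
set $\hbar=1$ and divide by $\prod\wt(g_i)$. The division is possible
because the stabilizers are finite, so that the characters of $G$ act
nilpotently.

The map $\Psi$ is $\Lambda$-linear, and it commutes with $t^!$ and with
the operations in $P$. Therefore
$$\Psi(\Delta_\beta(\alpha))
=\pr_{2*}\big(\alpha\cdot t^!\,\Psi(\Delta_\beta)\big).$$
So $\Psi(\cH)$ lies in the subspace spanned by the classes in Theorem
\ref{Cycles}. Note that this subspace is graded by dimension.

Let $Z\subset U_0$ be an invariant subvariety. Among the arcs $\delta$ of
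$W$ starting on $Z$, the condition $\tau^{\beta_0}\delta\in\cT(0)$ is
given by
$$(b+1)(m-1)-\beta_0\cdot\textstyle\sum\deg z_j$$
equations, and the constant arcs satisfy it. Let $C_1$ be a component of
this set which contains the constant arcs, and let $C$ be the cylinder
defined by $\tau^{\beta_0}C_1$. By \eqref{shift} we have $d(C)\leq d_0$.
Since $C\subset\cT_{\beta_0}(0)$, its type is in $\cB$, and so $C\in\cH$.

All the $g_i$ vanish on $C$, so $\Psi(C)$ is the class of $C_1$ at
$\hbar=1$. This class is $\lambda[Z]$ plus classes of smaller dimension.
Here $\lambda$ is the equivariant degree of the general fiber of
$C_1\ra Z$, which is a nonempty cone in a space of jets. All weights of
$\C^*$ on that space have the same sign, hence $\lambda\neq0$. Thus $[Z]$
lies in our subspace. The subspace is stable under the characters of $G$,
and the classes $[Z]$ generate $A^G_*(U_0)$ over them. Theorem
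\ref{Cycles} is proved, and with it Theorems \ref{Chambers} and
\ref{TwoModels}.

\medskip

The lci hypothesis enters only through the map $\Psi$, and we do not know
how to remove it. So the question of de Fernex and Hacon stays open for
Fano manifolds of dimension $n\geq 8$. By Theorem \ref{TwoModels}, the
special fiber of a counterexample would have a small $\Q$-factorial
modification $X'$ with $\dim N(X')\geq n/2$.

\end{document}
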